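\documentclass[12pt]{article}

\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage[round,authoryear]{natbib}

\newtheorem{theorem}{{\sc Theorem}}
\newtheorem{lemma}{{\sc Lemma}}
\newtheorem{defn}{{\sc Definition}}
\newtheorem{fact}{{\sc Fact}}
\newtheorem{step}{{\sc Step}}
\newenvironment{proof}{\noindent {\sl Proof\/}:\enspace}
{\hfill $\blacksquare$ \vspace{12pt}}

\begin{document}

\title{{\bf A short proof of the equity characterization of the minimum Walrasian equilibrium price mechanism}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Heterogeneous objects are sold to unit-demand agents whose preferences may have income effects. Kazumura, Mishra, and Serizawa (2026) proved that, on the classical domain, strategy-proofness, individual rationality, equal treatment of equals, no wastage, and no subsidy single out the minimum Walrasian equilibrium price (MWEP) mechanism. We give a short proof of their theorem. Its core is an extremal argument: if some agent can buy below the minimum equilibrium price, then the same is true at a profile in which one more agent has a fixed quasilinear preference, and this cannot continue forever. The proof also shows that the theorem holds on every domain of classical preferences that contains the quasilinear ones and their variants with a single kink.
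\end{abstract}

\section{Introduction}
\label{sec:intro}

A public authority that sells licenses or land is expected to be impartial between bidders. The least it can promise is {\it equal treatment of equals} (ETE): bidders who report the same preference end up equally well off. This promise is silent at any profile where all reports differ, so one might expect it to leave the designer much freedom.

\citet{KMS26}, henceforth KMS, show that it can leave none. They study heterogeneous objects and unit-demand agents with classical, possibly non-quasilinear, preferences. In that model, ETE, strategy-proofness, individual rationality, no wastage, and no subsidy force the seller to use the minimum Walrasian equilibrium price (MWEP) mechanism. Their proof starts from a welfare bound in \citet{KMS20} and then takes eleven steps. It gives $m$ agents specially designed preferences, where $m$ is the number of objects, calibrates these preferences against chains of indifferences, and follows the minimum equilibrium prices through all the intermediate profiles. KMS regard a simpler proof as unlikely.

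We prove their theorem in full (Theorem~\ref{theo:main}) with two elementary lemmas and four short steps. The only results taken as given are the existence of minimum equilibrium prices, a standard property of demand at those prices, and Hall's marriage theorem. None of them concerns mechanisms. In particular, the welfare bound is proved here as well.

The difficulty is to rule out a {\it bargain}, that is, an opportunity to buy an object below its minimum equilibrium price. We show that a bargain reproduces itself. An agent who has a bargain on object $x$ first imitates a rival for $x$, and ETE produces a bargain on another object $w$. The holder of the new bargain can then keep it while some other agent is turned into a {\it specialist} for $x$, a quasilinear bidder who values $x$ far more than anybody else does. The number of specialists is bounded, so no bargain can exist.

Income effects are needed at one point only, and a utility function with one kink suffices there. Hence the characterization extends to much smaller domains (Theorem~\ref{theo:kink}).

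\section{Related literature}

The MWEP mechanism and its strategy-proofness go back to \citet{Demange85}. \citet{Morimoto15} characterize it on the classical domain using Pareto efficiency. Characterizations using fairness were obtained by \citet{Sakai13} for one object and by \citet{Ashlagi12} for identical objects and quasilinear preferences. For heterogeneous objects, \citet{KMS20} show that the MWEP mechanism maximizes ex-post revenue among mechanisms with the five properties above, and KMS show that on the classical domain it is the only such mechanism. We know of no proof of the latter result other than theirs.

Several of our tools come from these papers. Favoring preferences and Lemma~\ref{lem:fav}(a) are from \citet{Morimoto15}. Lemma~\ref{lem:fav}(b), Lemma~\ref{lem:welfare}, and the arguments for them are due to \citet{KMS20}. Two ideas are taken from KMS. One is to let an underpaying agent copy a rival's preference, as in the last step of their proof. The other is a preference that clings to the current bundle, tolerates almost no increase in its price, and has a very high valuation for a second object. Our kinked preference is an explicit version of the one in their first step.

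What is new is the way these tools are combined. We use imitation in every round, with the rival chosen by Hall's theorem, and we withdraw the auxiliary non-quasilinear preference as soon as it has installed one specialist. As a result, we never need to know the equilibrium prices at a profile containing that preference. Controlling such prices occupies Steps 2 to 10 of KMS. Here, one comparison of two price vectors (Step~\ref{step:price}) takes their place.

\section{Model and definitions}

The model is that of KMS. Let $N=\{1,\dots,n\}$ be the set of agents and $M$ a set of $m$ real objects, where $n>m$. Write $L\equiv M\cup\{0\}$, where $0$ is the null object. A {\bf bundle} $(a,t)\in L\times\mathbb{R}$ specifies an object and a payment.

\subsection{Classical preferences}

A preference $R_i$ is a complete and transitive relation on bundles, with strict part $P_i$ and indifference part $I_i$.

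\begin{defn}
A preference $R_i$ is {\bf classical} if
\begin{enumerate}
\item $(a,t')~P_i~(a,t)$ whenever $a\in L$ and $t'<t$;
\item $(a,t)~P_i~(0,t)$ whenever $a\in M$ and $t\in\mathbb{R}$;
\item its upper and lower contour sets are closed;
\item for each bundle $z$ and each $a\in L$, there are $t,t'$ with $(a,t')~R_i~z~R_i~(a,t)$.
\end{enumerate}
\end{defn}

The set of classical preferences is $\mathcal{R}^C$. The {\bf valuation} of $a\in M$ under $R_i\in\mathcal{R}^C$ is the unique number $v_a>0$ with $(a,v_a)~I_i~(0,0)$; we say that the agent {\it values} $a$ at $v_a$.

\begin{defn}
Let $w\in M$. A preference is {\bf kinked at $w$} if, for some $K\ge 1$ and some numbers $v_0=0$ and $v_a>0$ $(a\in M)$, it is represented by
$$
U(a,t)=
\begin{cases}
v_a-t & \text{if } a\ne w,\\
\max\{v_w-t,\;K(v_w-t)\} & \text{if } a=w.
\end{cases}
$$
It is {\bf quasilinear} if $K=1$.
\end{defn}

Let $\mathcal{R}^K$ be the set of preferences that are kinked at some object. Each function $U(a,\cdot)$ is continuous, strictly decreasing, and onto $\mathbb{R}$, and $U(a,t)>U(0,t)$ for $a\in M$. Hence $\mathcal{R}^K\subseteq\mathcal{R}^C$. The valuations of such a preference are the numbers $v_a$.

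\subsection{Mechanisms}

An {\bf allocation} gives each agent a bundle, with no real object given to two agents. Given $\mathcal{R}\subseteq\mathcal{R}^C$, a {\bf mechanism} $f$ on $\mathcal{R}^n$ chooses an allocation at each profile $R\in\mathcal{R}^n$. Agent $i$'s bundle is $f_i(R)=(a_i(R),t_i(R))$. We write $R[i\leftarrow Q]$ for the profile obtained from $R$ by giving agent $i$ the preference $Q$.

\begin{defn}
A mechanism $f$ on $\mathcal{R}^n$ is {\bf desirable} if the following hold for all $R\in\mathcal{R}^n$ and all $i,j\in N$.
\begin{enumerate}
\item {\bf Strategy-proofness.} $f_i(R)~R_i~f_i(R[i\leftarrow Q])$ for all $Q\in\mathcal{R}$.
\item {\bf Individual rationality (IR).} $f_i(R)~R_i~(0,0)$.
\item {\bf Equal treatment of equals (ETE).} If $R_i=R_j$, then $f_i(R)~I_i~f_j(R)$.
\item {\bf No wastage (NW).} Each real object is assigned in $f(R)$.
\item {\bf No subsidy (NS).} $t_i(R)\ge 0$.
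\end{enumerate}
\end{defn}

\section{The characterization of the MWEP mechanism}

A price vector is a vector $p\in\mathbb{R}^L_+$ with $p_0=0$. Agent $i$ {\bf demands} $a\in L$ at $p$ if $(a,p_a)~R_i~(b,p_b)$ for all $b\in L$.

\begin{defn}
A price vector $p$ and an allocation $((b_i,p_{b_i}))_{i\in N}$ form a {\bf Walrasian equilibrium} at $R$ if each agent $i$ demands $b_i$ at $p$ and each unassigned real object has price zero.
\end{defn}

Because $n>m$, some agent demands the null object in any equilibrium. So all real objects have positive prices, and all are assigned. We use two published facts about equilibria.

\begin{fact}[\citet{Demange85,Alkan90}]
\label{fact:exist}
At each $R\in(\mathcal{R}^C)^n$, the set of Walrasian equilibrium price vectors is nonempty and has a coordinatewise smallest element $p^{\min}(R)$.
\end{fact}

\begin{fact}[\citet{Mishra10,Morimoto15}]
\label{fact:demand}
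Let $R\in(\mathcal{R}^C)^n$ and $\emptyset\ne S\subseteq M$. At $p^{\min}(R)$, more than $|S|$ agents demand at least one object in $S$.
\end{fact}

Fact~\ref{fact:demand} is the statement that no set is weakly underdemanded at the minimum prices, applied to a market in which all these prices are positive. Note also that $p^{\min}(R)$ does not change when the preferences in $R$ are rearranged among the agents.

\begin{defn}
A mechanism $f$ on $\mathcal{R}^n$ is an {\bf MWEP mechanism} if $p^{\min}(R)$ and $f(R)$ form a Walrasian equilibrium at each $R\in\mathcal{R}^n$.
\end{defn}

\begin{theorem}[\citet{KMS26}]
\label{theo:main}
A mechanism on $(\mathcal{R}^C)^n$ is desirable if and only if it is an MWEP mechanism.
\end{theorem}

The proof is in the appendix. Every preference that it introduces is either in $\mathcal{R}^K$ or a copy of a preference already present. It therefore gives the following extension at no extra cost.

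\begin{theorem}
\label{theo:kink}
Let $\mathcal{R}^K\subseteq\mathcal{R}\subseteq\mathcal{R}^C$. A mechanism on $\mathcal{R}^n$ is desirable if and only if it is an MWEP mechanism.
\end{theorem}

\section{Outline of the proof of Theorem \ref{theo:main}}

Under a desirable mechanism, nobody is worse off than in a minimum price equilibrium (Lemma~\ref{lem:welfare}). What remains is to show that nobody pays less than the minimum equilibrium price. We illustrate the argument on the example used by KMS. There are three agents and two objects $x$ and $w$, and everyone values both objects at $v$. Both minimum prices equal $v$. Suppose that agent~1 receives $x$ and pays less than $v$.

{\it Imitation.} Let agent~1 report agent~2's preference. He can still buy $x$ for less than $v$, so by strategy-proofness and ETE both agents are strictly better off than at $(0,0)$. One of them, say $k$, receives $w$ and pays some $u<v$.

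{\it Exchange.} Now give $k$ a preference that ranks $(w,u)$ above $(x,0)$, values $w$ below $v$, and values $x$ extremely highly. He keeps $w$, so another agent $i$ receives $x$. Turn $i$ into a specialist for $x$, with a valuation well above $v$ but well below that of $k$. Agent $i$ keeps $x$. Agent $k$, who values $x$ the most, cannot be left with nothing. So he receives $w$, and by IR he pays less than $v$. This opportunity does not depend on his own report, so he can now abandon the unusual preference.

Finally, let $k$ imitate the agent other than $i$. As before, both of them must receive real objects. But $x$ goes to the specialist, and only one object is left.

In general, a round of imitation and exchange adds one specialist. The one further thing to check is that the new specialist does not push the equilibrium price of $w$ down to what $k$ pays. This is why the agent to be imitated must be chosen with some care.

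\section{Conclusion}

The equity characterization of the MWEP mechanism has a simple explanation. ETE spreads a bargain from one object to another, and an income effect lets the second bargain survive while the first object is handed to a specialist. The income effect cannot be dispensed with, since the characterization fails for quasilinear preferences (see the discussion in KMS). Theorem~\ref{theo:kink} shows that one kink is enough to restore it.

\appendix

\section{Proof of Theorems \ref{theo:main} and \ref{theo:kink}}

Fix $\mathcal{R}$ with $\mathcal{R}^K\subseteq\mathcal{R}\subseteq\mathcal{R}^C$. Theorem~\ref{theo:main} is the case $\mathcal{R}=\mathcal{R}^C$. All profiles below belong to $\mathcal{R}^n$.

\subsection{Preliminaries}

The definition of demand gives the following observation:
\begin{equation}
\label{eq:cheap}
\text{if $i$ demands $a$ at $p$ and $(b,\tau)~P_i~(a,p_a)$, then $\tau<p_b$.}
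\end{equation}

Given a mechanism $f$, the {\bf menu} of agent $i$ at $R$ is $\{f_i(R[i\leftarrow Q]):Q\in\mathcal{R}\}$. It does not depend on $R_i$. Strategy-proofness says that $f_i(R)$ is a best bundle in this menu according to $R_i$.

\begin{defn}
Let $x\in M$ and $t\ge 0$. A preference $R_i$ is {\bf $(x,t)$-favoring} if $(x,t)~P_i~(a,0)$ for all $a\in L\setminus\{x\}$.
\end{defn}

For $\delta>0$, let $Q(x,t,\delta)$ be the quasilinear preference that values $x$ at $t+2\delta$ and every other real object at $\delta$. It is $(x,t)$-favoring.

\begin{lemma}
\label{lem:fav}
Let $f$ be desirable, and let $R$ be a profile in which $R_k$ is $(x,t)$-favoring.
\begin{enumerate}
\item[(a)] If $k$'s menu at $R$ contains $(x,\tau)$ for some $\tau\le t$, then $a_k(R)=x$.
\item[(b)] If the menu at $R$ of an agent $j\ne k$ contains $(x,\tau)$, then $\tau>t$.
\item[(c)] If every agent other than $k$ values $x$ at $t$ or less, then $a_k(R)=x$.
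\end{enumerate}
\end{lemma}

\begin{proof}
By NS, any bundle assigned by $f$ that is at least as good as $(x,t)$ according to $R_k$ contains $x$. With strategy-proofness, this gives (a). For (b), suppose $\tau\le t$ and consider $R[j\leftarrow R_k]$. There, $j$'s bundle is at least as good as $(x,t)$ according to $R_k$ by strategy-proofness, and so is $k$'s by ETE. Then both receive $x$, which is impossible. For (c), any other recipient of $x$ would pay more than $t$ by (b), violating IR. So $k$ receives $x$ by NW.
\end{proof}

\begin{lemma}[\citet{KMS20}]
\label{lem:welfare}
Let $f$ be desirable, and let $p$ and $z=((b_i,p_{b_i}))_{i\in N}$ form a Walrasian equilibrium at $R$. Then $f_i(R)~R_i~z_i$ for all $i\in N$.
\end{lemma}

\begin{proof}
Fix $(p,z)$. Call an agent $h$ {\it narrow} if he values each $a\in M\setminus\{b_h\}$ below $p_a$. Suppose there is a pair $(R,i)$ such that $(p,z)$ is an equilibrium at $R$ and $z_i~P_i~f_i(R)$. Choose one with the largest number of narrow agents in $N\setminus\{i\}$.

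By IR, $x\equiv b_i$ is a real object. Choose $\delta>0$ such that $\delta<\min_{a\in M}p_a$ and $(x,p_x+2\delta)~P_i~f_i(R)$. By strategy-proofness, $i$'s menu does not offer $x$ at a payment of $p_x+2\delta$ or less. Let $R'\equiv R[i\leftarrow Q(x,p_x,\delta)]$. Then $(p,z)$ is an equilibrium at $R'$, agent $i$ is narrow at $R'$, and by IR he does not receive $x$ there.

By NW and Lemma~\ref{lem:fav}(b), some $k\ne i$ receives $x$ at $R'$ and pays more than $p_x$. Hence $z_k~R_k~(x,p_x)~P_k~f_k(R')$. Moreover, $k$ is not narrow, by IR and $b_k\ne x$. So the pair $(R',k)$ contradicts the choice of $(R,i)$.
\end{proof}

\subsection{Proof of the theorems}

\noindent{\bf The ``if'' part.} This direction is known \citep{Demange85}; we include it for completeness. An MWEP mechanism satisfies IR, ETE, and NS because all agents choose optimally at common nonnegative prices, and it satisfies NW because all real objects are assigned in equilibrium. Suppose that agent $j$ profits at $R$ from a misreport, which changes the prices from $p=p^{\min}(R)$ to $q$. Let $S\equiv\{a\in M:q_a<p_a\}$. By \eqref{eq:cheap}, $j$ receives an object in $S$ after the misreport. So does every other agent who demands an object in $S$ at $p$, since he too is strictly better off at $q$. By Fact~\ref{fact:demand}, more than $|S|$ agents then receive objects in $S$, which is impossible.

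\medskip

\noindent{\bf The ``only if'' part.} Let $f$ be desirable. It suffices to show that
\begin{equation}
\label{eq:goal}
t_i(R)\ge p^{\min}_{a_i(R)}(R)\quad\text{for all $R$ and all $i\in N$.}
\end{equation}
Indeed, let $z$ be an equilibrium allocation for $p=p^{\min}(R)$, and let $a=a_i(R)$. Then \eqref{eq:goal} and Lemma~\ref{lem:welfare} give $(a,p_a)~R_i~f_i(R)~R_i~z_i~R_i~(a,p_a)$. Thus $i$ demands $a$ and pays $p_a$. By NW, $p$ and $f(R)$ form an equilibrium.

Suppose that \eqref{eq:goal} fails at some profile $R^0$. Let $c$ be the largest valuation of any agent for any object at $R^0$. An agent is {\bf ordinary} if he values every real object at $c$ or less. He is an {\bf $x$-specialist} if his preference is $Q^x\equiv Q(x,c,c)$. This preference is $(x,c)$-favoring, and it values $x$ at $3c$ and the other real objects at $c$. A profile is {\bf tame} if each agent is ordinary or a specialist, and each object has at most one specialist. At a tame profile, at most one agent can demand an object priced above $c$. So by Fact~\ref{fact:demand},
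\begin{equation}
\label{eq:bound}
p^{\min}_a(R)\le c\quad\text{for all tame $R$ and all $a\in M$.}
\end{equation}

A {\bf bargain} for agent $j$ at $R$ is a bundle $(x,t)$ in his menu at $R$ with $t<p^{\min}_x(R)$. By NS, $x$ is then a real object. The profile $R^0$ is tame, and an ordinary agent has a bargain there. {\it Among all tame profiles at which an ordinary agent has a bargain, let $R$ be one with the largest number of specialists.} Let $j$ be such an agent and $(x,t)$ his bargain.

By \eqref{eq:bound}, $t<c$. So by Lemma~\ref{lem:fav}(b), $R$ has no $x$-specialist. Hence
$$R^+\equiv R[j\leftarrow Q^x]$$
is tame and has one more specialist than $R$. We will obtain a contradiction by finding a rearrangement of $R^+$ at which an ordinary agent has a bargain. Let $p\equiv p^{\min}(R)$ and $q\equiv p^{\min}(R^+)$.

By Fact~\ref{fact:demand}, for each $S\subseteq M$, at least $|S|$ agents other than $j$ demand an object in $S$ at $p$. By the marriage theorem \citep{Hall35}, there is an injection $\sigma:M\to N\setminus\{j\}$ such that $\sigma(a)$ demands $a$ at $p$ for each $a\in M$. Let
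$$\ell\equiv\sigma(x)\quad\text{and}\quad R^1\equiv R[j\leftarrow R_\ell].$$

\begin{step}[Imitation]
\label{step:imitate}
There are $k\in\{j,\ell\}$, $w\in M\setminus\{x\}$, and numbers $0\le u<s<c$ such that $f_k(R^1)=(w,u)$ and $(w,s)~P_\ell~(x,p_x)$.
\end{step}

\begin{proof}
By ETE and strategy-proofness,
$$f_\ell(R^1)~I_\ell~f_j(R^1)~R_\ell~(x,t)~P_\ell~(x,p_x).$$
Let $k\in\{j,\ell\}$ be an agent who does not receive $x$ at $R^1$, and write $f_k(R^1)=(w,u)$. By NS, $u\ge0$. By continuity, $(w,s)~P_\ell~(x,p_x)$ for some $s>u$. By \eqref{eq:cheap}, $s<p_w$. Hence $w\ne0$, and $s<c$ by \eqref{eq:bound}.
\end{proof}

\begin{step}[Price comparison]
\label{step:price}
We have $s<q_w$.
\end{step}

\begin{proof}
Let $((b_h,q_{b_h}))_{h\in N}$ be an equilibrium allocation at $R^+$. Since $q_x\le c$ by \eqref{eq:bound} and $Q^x$ is $(x,c)$-favoring, $b_j=x$. Let $S\equiv\{a\in M\setminus\{x\}:q_a<p_a\}$. Say that an agent $h\ne j$ {\it gains} if he strictly prefers $(b_h,q_{b_h})$ to his best bundle at prices $p$. By \eqref{eq:cheap} and $b_j=x$, every agent who gains has $b_h\in S$. So at most $|S|$ agents gain.

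For each $a\in S$, agent $\sigma(a)$ gains, because he demands $a$ at $p$ and $q_a<p_a$. These are $|S|$ agents, and $\ell=\sigma(x)$ is not among them. So $\ell$ does not gain. Therefore
$$(w,s)~P_\ell~(x,p_x)~R_\ell~(b_\ell,q_{b_\ell})~R_\ell~(w,q_w),$$
which implies $s<q_w$.
\end{proof}

Since $k\in\{j,\ell\}$ and $R^1_j=R^1_\ell=R_\ell$, the list $R^1_{-k}$ of preferences of agents other than $k$ is a rearrangement of $R_{-j}$. In particular, it consists of ordinary agents and specialists for distinct objects other than $x$.

\begin{step}[Exchange]
\label{step:exchange}
There is an agent $i\ne k$, ordinary at $R^1$, such that $k$'s menu at $R^1[i\leftarrow Q^x]$ contains a bundle $(w,t')$ with $t'\le s$.
\end{step}

\begin{proof}
Let $H$ be the preference kinked at $w$ with
$$v_w=s,\qquad v_x=7c,\qquad v_a=c\ \text{ for }a\in M\setminus\{w,x\},\qquad K=\frac{8c}{s-u}>1,$$
and let $U$ be its utility function. Since $U(w,u)=8c$, the preference $H$ is $(w,u)$-favoring.

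Let $R^2\equiv R^1[k\leftarrow H]$. By Lemma~\ref{lem:fav}(a), $k$ receives $w$ at $R^2$. By NW, some $i\ne k$ receives $x$. For $a\ne x$, nobody except an $a$-specialist values $a$ above $c$ at $R^2$. So by Lemma~\ref{lem:fav}(c), every specialist at $R^2$ receives his own object, which is not $x$. Hence $i$ is ordinary, and by IR he pays at most $c$.

Let $R^3\equiv R^2[i\leftarrow Q^x]$. By Lemma~\ref{lem:fav}(a), $i$ receives $x$ at $R^3$. At this profile, the agents other than $k$ value $x$ at $3c$ or less. So if $k$ reported $Q(x,3c,c)$, he would receive $x$ by Lemma~\ref{lem:fav}(c), and would pay at most $5c$ by IR. Strategy-proofness thus gives
$$U(f_k(R^3))\ge U(x,5c)=2c.$$
By NS, any object in $L\setminus\{w,x\}$ would give him utility at most $c$. Since $x$ goes to $i$, agent $k$ receives $w$ at $R^3$, and by IR he pays at most $s$. Finally, $k$ has the same menu at $R^3$ and at $R^1[i\leftarrow Q^x]$, because these profiles differ only in his own preference.
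\end{proof}

\begin{step}
Completing the proof.
\end{step}

Let $R'$ be obtained from $R^1[i\leftarrow Q^x]$ by giving agent $k$ the preference $R^1_i$. The preferences in $R'$ are those in $R^1_{-k}$ together with $Q^x$, so $R'$ is a rearrangement of $R^+$. Thus $R'$ is tame, it has one more specialist than $R$, and $p^{\min}(R')=q$. Agent $k$ is ordinary at $R'$. By Steps~\ref{step:price} and~\ref{step:exchange}, his menu at $R'$ contains a bundle $(w,t')$ with $t'\le s<q_w$, which is a bargain. This contradicts the choice of $R$, and \eqref{eq:goal} follows. \hfill $\blacksquare$

\end{document}
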